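\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ratmap}{\dashrightarrow}

\title[A short proof of Kobayashi--Ochiai's theorem for orbifold pairs]
{A short proof of Kobayashi--Ochiai's theorem for orbifold pairs of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartsch--Javanpeykar showed that a normal variety has only finitely many separably
dominant maps to a given smooth proper orbifold pair of general type. We give a short
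proof, valid in every characteristic, based on the fact that a pluricanonical form
satisfies a monic equation whose coefficients are polynomials in logarithmic derivatives.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BJ} Bartsch and Javanpeykar extended the finiteness theorem of Kobayashi and
Ochiai \cite{KO} from varieties of general type to Campana's orbifold pairs
\cite{Campana}. In this paper we deduce their theorem from one polynomial identity and
the properness of projective space. \smallbreak

Fix an algebraically closed field $k$ of any characteristic. By an \emph{orbifold pair},
or \emph{orbifold}, we mean a variety $X$ over $k$ with a $\mathbb{Q}$-divisor
\[
\Delta=\sum_D\Bigl(1-\frac{1}{m(D)}\Bigr)D .
\]
Here $D$ runs over the prime divisors of $X$, and the \emph{multiplicities}
$m(D)\in\mathbb{Q}_{\geq 1}\cup\{\infty\}$ are almost all equal to $1$. We never need
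them to be integers. The pair is \emph{normal} or \emph{proper} if $X$ is, and it is
\emph{smooth} if $X$ is smooth and $\supp\Delta$ has strict normal crossings. A smooth
proper pair $(Y,\Delta)$ is of \emph{general type} if $K_Y+\Delta$ is big, that is, has
Iitaka dimension $\dim Y$. \smallbreak

Let $X$ be a normal variety and $(Y,\Delta)$ a smooth orbifold. A dominant morphism
$f\colon X\to Y$ is an \emph{orbifold morphism} $X\to(Y,\Delta)$ if, for each component
$E$ of $\Delta$, all nonzero coefficients of $f^*E$ are at least $m(E)$. A dominant
rational map $f\colon X\ratmap Y$ is \emph{separably dominant} if $k(X)$ is separable
over $f^*k(Y)$.

\begin{theorem}[Bartsch--Javanpeykar]\label{thm:main}
Let $X$ be a normal variety and let $(Y,\Delta)$ be a smooth proper orbifold of general
type. Then only finitely many orbifold morphisms $X\to(Y,\Delta)$ are separably dominant.
\end{theorem}

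We obtain the theorem in the most general form given in
\cite[Theorem~5.4 and Remark~5.5]{BJ}, where the maps are only rational and the source
is an orbifold as well; this is Theorem \ref{thm:final}. We also show that every
separably dominant orbifold near-map from $(Y,\Delta)$ to itself is birational of finite
order (Corollary \ref{cor:self}), which answers the question at the end of \cite{BJ}.
\smallbreak

For $\Delta=0$, the theorem goes back to Kobayashi--Ochiai \cite{KO} over $\mathbb{C}$
and to Martin-Deschamps and Lewin-M\'en\'egaux \cite{MDLM} in positive characteristic.
Infinite multiplicities were treated by Tsushima \cite{Tsushima} and Iwanari--Moriwaki
\cite{IM}, and orbifold curves by Campana \cite[\S 3]{CampanaMultiple}. More recently,
Weibel \cite{Weibel} studied hyperbolic complex orbifolds, and
Bartsch--Javanpeykar--Rousseau \cite{BJR} proved a complementary result in characteristic
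zero in which the target varies and maps are counted up to birational equivalence. The
only proof of Theorem \ref{thm:main} in full generality that we know of is the one in
\cite{BJ}. \smallbreak

That proof follows Tsushima's. It reduces to $\dim X=\dim Y$ by taking very general
hyperplane sections, and then places the maps in an algebraic family, cut out by
conditions which have to be shown to be open or closed. The family is compactified using
an alteration, and Campana's orbifold symmetric differentials control its degeneration
at the boundary. \smallbreak

Our proof needs none of these steps. We show that a pluricanonical form $s$ on
$(Y,\Delta)$ satisfies a monic equation whose coefficients are built from constants and
finitely many forms $dy/y$ (Lemma \ref{lem:monic}). As $f$ varies, $f^*s$ stays in a
finite-dimensional space, and $f^*y=b/c$ with $b$ and $c$ in a finite-dimensional space
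$W$. Now $db/b$ depends only on the point $[b]$ of the \emph{projective} space
$\mathbb{P}(W)$. So $f^*s$ is a root of a monic equation whose parameters range over a
product of projective spaces, and this leaves finitely many possibilities for it
(Proposition \ref{prop:finite}). We never have to decide which parameters come from
maps, or what a limit of maps looks like. \smallbreak

Several ingredients are borrowed. Studying $f$ through its action on pluricanonical
forms is the idea of \cite{KO}, and the proof of \cite[Proposition~5.2]{BJ} also ends by
playing a projective variety against an affine one. Lemma \ref{lem:pullback} is the easy
top-degree case of Campana's computation of pullbacks of orbifold differentials; see
\cite{Campana} and \cite[Lemma~4.3]{BJ}. Lemma \ref{lem:monic} adapts the classical fact
that the section ring of a line bundle is integral over the algebra generated by a base
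point free system. Comparing pluricanonical forms with wedge products of logarithmic
derivatives is also familiar from non-archimedean geometry \cite{MN,Temkin}. Our
contribution is to use the resulting equation in place of a family of maps.

\subsection{Conventions}
Varieties are integral, separated and of finite type over $k$, and differentials are
taken relative to $k$. We put $1/\infty=0$. For a finite-dimensional $k$-vector space
$V$, we write $\mathbb{P}(V)$ for the space of lines in $V$.

\section{Orbifold near-maps}

In this section we recall the maps to be counted and reduce to a proper source. From now
on, $(Y,\Delta_Y)$ is a smooth proper orbifold of dimension $n$. We assume $n\geq1$, as
our results are trivial for a point. By properness, a rational map from a normal variety
to $Y$ is defined at every point of codimension one. If it is dominant, divisors can
therefore be pulled back along it. For dominant maps, \cite[Definition~2.4]{BJ} thus
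reads as follows.

\begin{definition}
Let $(X,\Delta_X)$ be a normal orbifold. A dominant rational map $f\colon X\ratmap Y$ is
an \emph{orbifold near-map} $(X,\Delta_X)\ratmap(Y,\Delta_Y)$ if
\begin{equation}\label{eq:orbifold}
\frac{e}{m(E)}\geq\frac{1}{m(D)}
\end{equation}
whenever $E$ is a component of $\Delta_Y$ and $D$ is a prime divisor with coefficient
$e>0$ in $f^*E$.
\end{definition}

\begin{lemma}\label{lem:compactify}
For every normal orbifold $(X,\Delta_X)$ there is a normal proper orbifold $(X',\Delta')$
with $k(X')=k(X)$ such that every dominant orbifold near-map
$(X,\Delta_X)\ratmap(Y,\Delta_Y)$ is also an orbifold near-map
$(X',\Delta')\ratmap(Y,\Delta_Y)$.
\end{lemma}
\begin{proof}
Take a nonempty affine open $U\subseteq X\setminus\supp\Delta_X$. Let $X'$ be the
normalization of a projective closure of $U$, and let $\Delta'$ be the sum of the prime
divisors contained in $X'\setminus U$. Condition \eqref{eq:orbifold} is unchanged if $D$
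meets $U$. Otherwise $m(D)=\infty$, and it holds trivially.
\end{proof}

\section{Pluricanonical forms on orbifolds}

In this section we prove three lemmas on pluricanonical forms. All computations take
place in the rings
\[
A(X):=\bigoplus_{N\geq0}\Sym^N_{k(X)}\Omega^n_{k(X)},
\]
where $X$ is a variety of any dimension and $n$ is still the dimension of $Y$. Note that
$A(X)$ is a polynomial ring over $k(X)$, hence a domain. A dominant rational map
$f\colon X\ratmap Y$ induces a homomorphism of graded $k$-algebras
$f^*\colon A(Y)\to A(X)$. If $f$ is separably dominant, then
$k(X)\otimes_{k(Y)}\Omega^1_{k(Y)}\to\Omega^1_{k(X)}$ is injective
\cite[Theorem~26.6]{Matsumura}, and hence so is $f^*$.

For a normal orbifold $(X,\Delta_X)$ with smooth locus $X_{\mathrm{sm}}\subseteq X$, put
\[
R_N(X,\Delta_X):=H^0\bigl(X_{\mathrm{sm}},\
\Sym^N\Omega^n_X\otimes\mathcal{O}_X(\lfloor N\Delta_X\rfloor)\bigr)\subseteq A(X).
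\]
Sections of a reflexive sheaf on a normal variety extend across closed subsets of
codimension at least two \cite[Proposition~1.6]{Hartshorne}. So $R_N(X,\Delta_X)$ is the
space of global sections on $X$ of the double dual of the displayed coherent sheaf. In
particular, it is finite-dimensional if $X$ is proper.

\begin{definition}
Let $N\geq1$ be an integer such that $N\Delta_Y$ has integer coefficients. A
\emph{pluricanonical form of weight $N$} is a nonzero element of
$R_N(Y,\Delta_Y)=H^0(Y,\omega_Y^{\otimes N}(N\Delta_Y))$.
\end{definition}

The following standard lemma is our only use of bigness.

\begin{lemma}\label{lem:quotient}
If $(Y,\Delta_Y)$ is of general type, then every $y\in k(Y)^\times$ is a quotient of two
pluricanonical forms of the same weight.
\end{lemma}
\begin{proof}
These quotients, together with $0$, form a subfield of $k(Y)$, and bigness means that
$k(Y)$ is algebraic over it. Clearing denominators gives a relation
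$s_0y^r+s_1y^{r-1}+\dots+s_r=0$, where $s_0$ is a pluricanonical form of some weight $N$
and all $s_i$ lie in $R_N(Y,\Delta_Y)$. In any local trivialization of
$\omega_Y^{\otimes N}(N\Delta_Y)$, the rational section $s_0y$ is then integral over
$\mathcal{O}_Y$, hence regular. Now $y=(s_0y)/s_0$.
\end{proof}

As $(Y,\Delta_Y)$ is smooth, we can fix a cover of $Y$ by nonempty Zariski opens
$U_1,\dots,U_q$, and functions $y_{\alpha1},\dots,y_{\alpha n}\in\mathcal{O}(U_\alpha)$,
with the following properties. The form $dy_{\alpha1}\wedge\dots\wedge dy_{\alpha n}$
generates $\omega_Y$ on $U_\alpha$, and each component $E$ of $\Delta_Y$ meeting
$U_\alpha$ has one of the $y_{\alpha i}$ as its equation there. Put $m_{\alpha i}=m(E)$
if $y_{\alpha i}$ is the equation of such a component $E$, and $m_{\alpha i}=1$
otherwise. Set
\[
\theta_\alpha:=\frac{dy_{\alpha1}}{y_{\alpha1}}\wedge\dots\wedge
\frac{dy_{\alpha n}}{y_{\alpha n}}\in A(Y).
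\]
A pluricanonical form $s$ of weight $N$ can then be written, for each $\alpha$, as
\begin{equation}\label{eq:local}
s=g_\alpha\theta_\alpha^N
\qquad\text{with}\qquad
0\neq g_\alpha\in
\Bigl(\prod_{i=1}^n y_{\alpha i}^{N/m_{\alpha i}}\Bigr)\mathcal{O}(U_\alpha).
\end{equation}

\begin{lemma}\label{lem:pullback}
Let $(X,\Delta_X)$ be a normal orbifold and let
$f\colon(X,\Delta_X)\ratmap(Y,\Delta_Y)$ be a dominant orbifold near-map. If $s$ is a
pluricanonical form of weight $N$, then $f^*s\in R_N(X,\Delta_X)$.
\end{lemma}
\begin{proof}
Let $D\subset X$ be a prime divisor with generic point $\eta$. We must show that $f^*s$
has a pole of order at most $N(1-1/m(D))$ at $\eta$. If $f(\eta)\notin\supp\Delta_Y$,
then $s$ is regular at $f(\eta)$, so $f^*s$ is regular at $\eta$.

Otherwise, choose $\alpha$ with $f(\eta)\in U_\alpha$. Write $f^*y_{\alpha i}=t^{e_i}u_i$,
where $t$ is a uniformizer of $\mathcal{O}_{X,\eta}$, the $u_i$ are units and
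$e_i\geq0$. Since $dt\wedge dt=0$, the form
\[
f^*\theta_\alpha=\bigwedge_{i=1}^n\Bigl(e_i\frac{dt}{t}+\frac{du_i}{u_i}\Bigr)
\]
has at most a simple pole at $\eta$. Some $y_{\alpha i}$ is the equation of a component
of $\Delta_Y$ through $f(\eta)$. For this $i$ we have $e_i>0$, so by \eqref{eq:local} and
\eqref{eq:orbifold} the function $f^*g_\alpha$ vanishes at $\eta$ to order at least
$Ne_i/m_{\alpha i}\geq N/m(D)$. As $f^*s=f^*g_\alpha\cdot(f^*\theta_\alpha)^N$, the bound
follows.
\end{proof}

We now come to the monic equation. It matters that the polynomials $P_j$ below have
\emph{constant} coefficients, because pullback then leaves them unchanged.

\begin{lemma}\label{lem:monic}
Let $s$ be a pluricanonical form of weight $N$. There are $M\geq1$ and polynomials
$P_1,\dots,P_M\in k[T_1,\dots,T_q]$, with $P_j$ homogeneous of degree $j$, such that in
$A(Y)$ we have
\begin{equation}\label{eq:monic}
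s^M+\sum_{j=1}^M P_j(\theta_1^N,\dots,\theta_q^N)\,s^{M-j}=0.
\end{equation}
\end{lemma}
\begin{proof}
With $g_\alpha$ as in \eqref{eq:local}, let $\Gamma\subseteq Y\times\mathbb{A}^q$ be the
closure of the graph of $(1/g_1,\dots,1/g_q)\colon Y\ratmap\mathbb{A}^q$. Since
$g_\alpha$ is regular on $U_\alpha$, the equation $g_\alpha T_\alpha=1$ holds on all of
$\Gamma\cap(U_\alpha\times\mathbb{A}^q)$. The $U_\alpha$ cover $Y$, so the image of
$\Gamma$ in $\mathbb{A}^q$ misses the origin. This image is closed because $Y$ is proper.
Hence some polynomial $P$ with $P(0)=1$ vanishes on it. In other words,
\[
P(\theta_1^N/s,\dots,\theta_q^N/s)=0 .
\]
Split $P=1+P_1+\dots+P_M$ into homogeneous parts and multiply by $s^M$.
\end{proof}

\section{The finiteness theorem for orbifold pairs}

In this section we first prove a finiteness criterion which involves no orbifold
structure on the source. Theorem \ref{thm:main} and the result on self-maps both follow
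from it.

\begin{proposition}\label{prop:finite}
Assume that $(Y,\Delta_Y)$ is of general type. Let $X$ be a variety and let
$\mathcal{F}$ be a set of separably dominant rational maps $X\ratmap Y$. Suppose that,
for every pluricanonical form $s$, the $k$-vector space $V_s\subseteq A(X)$ spanned by
$\{f^*s\mid f\in\mathcal{F}\}$ is finite-dimensional. Then $\mathcal{F}$ is finite.
\end{proposition}
\begin{proof}
We may assume $\mathcal{F}\neq\emptyset$. A dominant rational map is determined by its
effect on a finite set of generators of the field $k(Y)$ over $k$. By Lemma
\ref{lem:quotient}, it therefore suffices to show that $\{f^*s\mid f\in\mathcal{F}\}$ is
finite for each pluricanonical form $s$.

We first parametrize the forms $f^*\theta_\alpha$. Fix a basis of $A(X)$ over $k(X)$. By
Lemma \ref{lem:quotient}, we can write $y_{\alpha i}=\sigma_{\alpha i}/\tau_{\alpha i}$
with pluricanonical forms $\sigma_{\alpha i}$ and $\tau_{\alpha i}$. The coordinates of
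all elements of the spaces $V_{\sigma_{\alpha i}}$ and $V_{\tau_{\alpha i}}$ span a
finite-dimensional $k$-vector space $W\subseteq k(X)$. For $f\in\mathcal{F}$ we have
$f^*\sigma_{\alpha i}=f^*y_{\alpha i}\cdot f^*\tau_{\alpha i}$, and
$f^*\tau_{\alpha i}\neq0$ by separability. Looking at a nonzero coordinate of
$f^*\tau_{\alpha i}$, we see that $f^*y_{\alpha i}$ is a quotient of two nonzero elements
of $W$.

Let $B:=\mathbb{P}(W)^{2nq}$. For a $k$-point
$\beta=([b_{\alpha i}],[c_{\alpha i}])_{\alpha,i}$ of $B$, define
\[
\Theta_\alpha(\beta):=\bigwedge_{i=1}^n
\Bigl(\frac{db_{\alpha i}}{b_{\alpha i}}-\frac{dc_{\alpha i}}{c_{\alpha i}}\Bigr)\in A(X).
\]
This is well defined, since $db/b$ does not change when $b$ is multiplied by a nonzero
constant. For $f\in\mathcal{F}$, writing $f^*y_{\alpha i}=b_{\alpha i}/c_{\alpha i}$
gives a point $\beta_f\in B(k)$ with $\Theta_\alpha(\beta_f)=f^*\theta_\alpha$ for all
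$\alpha$.

Now fix a pluricanonical form $s$ of weight $N$, and take $P_1,\dots,P_M$ from Lemma
\ref{lem:monic}. Let $Z$ be the set of $k$-points $([z:a],\beta)$ of
$\mathbb{P}(k\oplus V_s)\times B$ such that
\begin{equation}\label{eq:Z}
a^M+\sum_{j=1}^M z^j\,P_j\bigl(\Theta_1(\beta)^N,\dots,\Theta_q(\beta)^N\bigr)\,a^{M-j}=0
\quad\text{in }A(X).
\end{equation}
This set is Zariski closed. Indeed, put $\Pi=\prod_{\alpha,i}b_{\alpha i}c_{\alpha i}$.
Each $\Pi\,\Theta_\alpha(\beta)$ is a $k$-multilinear function of the $2nq$ vectors
representing $\beta$. After multiplication by the nonzero element $\Pi^{NM}$, the left
side of \eqref{eq:Z} thus becomes a polynomial map with values in $A(X)$, homogeneous of
degree $M$ in $(z,a)$ and of degree $NM$ in each of these vectors. Its coordinates in a
$k$-basis of $A(X)$ are multihomogeneous polynomials defining $Z$.

Since $B$ is projective, the image of $Z$ in $\mathbb{P}(k\oplus V_s)$ is closed. It
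misses the hyperplane $z=0$, because there \eqref{eq:Z} reads $a^M=0$, and $A(X)$ is a
domain. A closed subset of projective space which misses a hyperplane is finite. On the
other hand, applying $f^*$ to \eqref{eq:monic} shows that $([1:f^*s],\beta_f)\in Z$ for
every $f\in\mathcal{F}$. Hence $f^*s$ takes only finitely many values.
\end{proof}

\begin{theorem}\label{thm:final}
Let $(Y,\Delta_Y)$ be a smooth proper orbifold of general type. For every normal orbifold
$(X,\Delta_X)$, the set of separably dominant orbifold near-maps
$(X,\Delta_X)\ratmap(Y,\Delta_Y)$ is finite.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:compactify}, we may assume that $X$ is proper. By Lemma
\ref{lem:pullback}, the pullbacks of a pluricanonical form of weight $N$ along these maps
all lie in the finite-dimensional space $R_N(X,\Delta_X)$. So Proposition
\ref{prop:finite} applies.
\end{proof}

Theorem \ref{thm:main} follows by taking $\Delta_X=0$, since a morphism of varieties is
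determined by the associated rational map. \smallbreak

We end with self-maps. The obstacle noted in \cite{BJ} is that iterates of an orbifold
near-map are not known to be orbifold near-maps. Proposition \ref{prop:finite} does not
require them to be.

\begin{corollary}\label{cor:self}
Let $(Y,\Delta_Y)$ be a smooth proper orbifold of general type. All separably dominant
orbifold near-maps $(Y,\Delta_Y)\ratmap(Y,\Delta_Y)$ lie in one finite group of
birational self-maps of $Y$.
\end{corollary}
\begin{proof}
Let $G$ be the set of separably dominant rational maps $Y\ratmap Y$ which pull every
pluricanonical form back to a pluricanonical form. It contains the maps in question by
Lemma \ref{lem:pullback}, it is closed under composition, and it is finite by Proposition
\ref{prop:finite}. So each $f\in G$ satisfies $f^i=f^j$ for some $i>j$. Since $f^j$ is
dominant, $f^{i-j}$ is the identity. Thus $G$ is a group of birational maps.
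\end{proof}

\end{document}
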